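\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bk}{\Bbbk}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Ug}{\mathcal U\mathfrak g}
\newcommand{\wg}{\widetilde{\mathfrak g}}
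\newcommand{\wN}{\widetilde{\mathcal N}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\Dgr}{\mathcal D^{\mathrm{gr}}}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\Mod}{\mathrm{Mod}^{\mathrm{fg}}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\We}{W'_{\mathrm{aff}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\title[Koszul complexes and restricted enveloping algebras]{Koszul complexes and Koszulity of restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Riche's theorem that, in large characteristic, every block of the restricted enveloping algebra of a semi-simple Lie algebra has a Koszul grading. We also recover his description of the Koszul dual rings, for regular and for singular blocks, with one hypothesis fewer. The proof uses no dg-schemes. It rests on one explicit functor between ordinary derived categories of coherent sheaves, and on two elementary properties of Koszul complexes.
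\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{}

Let $\fg$ be the Lie algebra of a simply-connected semi-simple group $G$ over an algebraically closed field $\bk$ of characteristic $p$ larger than the Coxeter number $h$. Assuming Lusztig's conjecture, Andersen, Jantzen and Soergel \cite{AJS} showed that the regular blocks of the restricted enveloping algebra $(\Ug)_0$ are Koszul. Riche \cite{R2} extended this to all blocks for $p\gg0$ and identified the dual rings, obtaining a modular version of the duality of \cite{BGS}. Later, Bezrukavnikov and Mirkovi\'c \cite[\S 5.5]{BM} proved Koszulity of the noncommutative Springer resolution using perverse sheaves on the affine flag variety. The recent treatment of its dual in \cite[\S 8.2]{BBMY} follows the arguments of \cite{R2}.

Our purpose is to give a short proof of Riche's theorem, stated below in the notation of \S\ref{ss:notation}.

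\begin{mainthm}
Assume that $p>h$ and that Lusztig's conjecture holds.

{\rm (i)} If $\lambda$ is a regular weight, there are a Koszul ring $B_{\cB}$, which is an algebra over $\mathrm S(\fg^{(1)})$, and equivalences
\[
\Mod_0(B_{\cB})\cong\Mod_0((\Ug)^\lambda),\qquad \Mod(B_{\cB}^!)\cong\Mod_\lambda((\Ug)_0).
\]
The block $(\Ug)_0^{\hat\lambda}$ has a Koszul grading.

{\rm (ii)} Let $\mu$ be a weight with stabilizer $W_P$, and put $\cP=G/P$. Let $\lambda\in\bbX_P$ be regular, with $\mu$ in the closure of its alcove, and assume $H^{>0}(\cP,\cD^\lambda_{\cP})=0$. There are a Koszul ring $B_{\cP}$, which is an algebra over $\Gamma(T^*\cP^{(1)},\cO)$, and equivalences
\[
\Mod_0(B_{\cP})\cong\Mod_0(U^\lambda_{\cP}),\qquad \Mod(B_{\cP}^!)\cong\Mod_\mu((\Ug)_0).
\]
The block $(\Ug)_0^{\hat\mu}$ has a Koszul grading.

{\rm (iii)} For $p\gg0$, all blocks of $(\Ug)_0$, and $(\Ug)_0$ itself, have Koszul gradings.
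\end{mainthm}

These are Theorems 9.5.1 and 10.3.1 and Corollary 10.3.2 of \cite{R2}. In (ii) it is also assumed there that $\Ug\to U^\lambda_{\cP}$ is surjective; we do not need this.

\subsection{}

The proof in \cite{R2} goes through the derived fiber over $0$ of the Grothendieck resolution $\wg\to\fg^*$. It requires derived functors for sheaves of dg-modules, a localization theorem for $(\Ug)_0$ and its graded version, a Koszul duality equivalence with the Springer resolution $\wN$, and braid group actions on the dg-schemes involved.

We avoid all of these by going directly from $\wg$ to $\wN$. For $x\in\fg^*$ and $y\in\fg$, the operator $\iota_x+y\wedge$ on $\Lambda\fg$ has square $\langle x,y\rangle$. This function vanishes on $\wg\times_{\cB}\wN$. Hence, for a graded coherent sheaf $\cF$ on $\wg$, the formula
\[
\sK(\cF)=\bigl(\cF\otimes_{\cO_{\cB}}\cO_{\wN}\otimes_\bk\Lambda\fg,\ \iota_x+y\wedge\bigr)
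\]
defines a complex on $\wN$. The functor $\sK$ is not an equivalence, and we only need two facts about it.

The first (Proposition \ref{prop:hom}) is that $\Ext^\bullet(\sK\cE,\sK\cE)=\End(\cE)/\fg\End(\cE)$ for the tilting bundle $\cE$ coming from localization theory. The right-hand side is, up to passing to the opposite ring, Morita equivalent to a block of $(\Ug)_0$. So this formula does the work of the localization theorem for $(\Ug)_0$, and no localization theorem for that algebra is needed.

The second (Lemma \ref{lem:exchange}) says that imposing linear equations on $x$ has the same effect as imposing the dual equations on $y$. Applied once, it shows that $\sK$ commutes with the braid generators, up to a twist and a shift. Applied again, it reduces singular blocks to regular ones.

An induction on weights then shows that $\sK$ sends the summands of $\cE$ to the simple modules (Theorem \ref{thm:key}), and Koszulity follows in a few lines.

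\subsection{}

The plan of matching projective with simple objects by crossing walls, with Andersen's form of Lusztig's conjecture as the inductive step, is Riche's. The functor $\sK$ is a composition of two functors from \cite{R2} (see Remark \ref{rk:compare}). One of them is Mirkovi\'c's linear Koszul duality, a relative form of \cite{BGG}, whose construction was shortened in \cite{R3}.

The operator $\iota_x+y\wedge$ is a Koszul matrix factorization, and Lemma \ref{lem:exchange} is a variant of the known fact that such a factorization represents each of its two zero loci (see \cite{Ei,Dy}). Linear Koszul duality was related to singularity categories in \cite{Is}, and to convolution and braid group actions in \cite{MR,AK}. Our contribution is the observation that the theorem follows from the two facts above, without constructing the duality or the categories it relates.

The external results we use are also inputs of \cite{R2}: the localization theory of \cite{BMR,BMR2}, the description of intertwining functors in \cite{R1,BR}, Vologodsky's lemma, and standard facts on translation functors. They are stated in section \ref{sec:review}. No result of \cite{R2} is used.

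\subsection{Organization of the paper}

Section \ref{sec:koszul} contains the construction of $\sK$ and its two properties. Section \ref{sec:review} collects the results we quote. In section \ref{sec:compat} we compare $\sK$ with inverse images and with braid generators. In section \ref{sec:key} we show that projectives are sent to simples, and in section \ref{sec:koszulity} we deduce the theorem.

\section{The Koszul functor}\label{sec:koszul}

In this section $V$ is a finite dimensional vector space, and $S=\mathrm S(V)$ is graded with $V$ in degree $2$.

\subsection{Definitions}\label{ss:def}

We write $(M\langle1\rangle)_a=M_{a-1}$. Let $Y$ be a vector bundle over a smooth projective variety $X$. We grade $\cO_Y$ by putting the fiberwise linear functions in degree $2$, and we view graded sheaves on $Y$ as graded modules on $X$. Their bounded coherent derived category is denoted $\Dgr(Y)$. Each of its objects is represented by a bounded complex of graded vector bundles. The spaces $\Hom$ and $\Ext$ are always taken in the ungraded category; between graded objects they are graded. Direct and inverse images are derived.

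Let $H$ be a vector bundle on a variety $Z$, and let $M$ be a graded quasi-coherent $\mathrm S(H)$-module, with $H$ in degree $2$. Let $y$ be a section of $H$ which acts by zero on $M$. We define a complex
\[
\sC_y(M)=M\otimes_{\cO_Z}\Lambda H,
\]
with $M_a\otimes\Lambda^cH$ in cohomological degree $a+c$, by
\[
d(m\otimes\omega)=(-1)^a\Bigl(\sum_i v_im\otimes\iota_i\omega+m\otimes y\wedge\omega\Bigr)\qquad(m\in M_a).
\]
Here $(v_i)$ is a local basis of $H$, and $\iota_i$ is contraction with the dual basis. The operator $-d^2$ is the action of $y$, hence vanishes. The functor $\sC_y$ is exact. We extend it to bounded complexes by taking total complexes; it then preserves quasi-isomorphisms. Unless otherwise stated, $H=V\otimes\cO_Z$.

Now let $F\subset V\times X$ be a sub-bundle, with tautological section $y:F\to V$. Its orthogonal $F^\perp\subset V^*\times X$ has structure sheaf $\mathrm S(V/F)$. If $\cF$ is a graded sheaf on $F^\perp$, then $y$ kills $\cF\otimes_{\cO_X}\cO_F$, and we set
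\[
\sK(\cF)=\sC_y(\cF\otimes_{\cO_X}\cO_F).
\]
This is a complex of graded $\cO_F$-modules if we place $\cF_a\otimes\Lambda^cV$ in \emph{internal} degree $-a-2c$.

Over a small affine open subset of $X$, choose a decomposition $V\otimes\cO_X=F\oplus F^c$ into free modules. Then
\begin{equation}\label{eq:local}
\sK(\cO_{F^\perp})\cong\bigl(\mathrm S(F^c)\otimes\Lambda F^c\bigr)\otimes_{\cO_X}\bigl(\cO_F\otimes\Lambda F,\ y\wedge\bigr).
\end{equation}
The first factor is homotopy equivalent to $\cO_X$. The second is the Koszul resolution of $\det F$ on the zero section, in degree $\operatorname{rk}F$.

Locally on $X$, a graded vector bundle on $F^\perp$ is a sum of shifts of $\cO_{F^\perp}$. So if $\cF$ is a bounded complex of such bundles, $\sK(\cF)$ is locally homotopy equivalent to a bounded complex of free $\cO_F$-modules of finite rank, with cohomology supported on $X$. In particular its inverse images can be computed term by term. We obtain a triangulated functor
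\[
\sK:\Dgr(F^\perp)\to\Dgr(F).
\]
Until section \ref{sec:koszulity} we ignore the internal grading, and view $\sK$ as taking values in $\Db\Coh_X(F)$, where the subscript indicates set-theoretic support on $X$. Then
\begin{equation}\label{eq:shift}
\sK(\cF\langle1\rangle)\cong\sK(\cF)[-1].
\end{equation}

\subsection{Morphisms}

\begin{prop}\label{prop:hom}
Let $\cE$ be a graded vector bundle on $F^\perp$ such that $\Ext^{>0}(\cE,\cE)=0$ and $\End(\cE)$ is free over $S$. Then $f\mapsto f\otimes1$ induces an isomorphism of graded algebras
\[
\End(\cE)/V\End(\cE)\ \xrightarrow{\ \sim\ }\ \bigoplus_n\Ext^n_F(\sK\cE,\sK\cE).
\]
The space $\Ext^n_F(\sK\cE,\sK\cE)$ is concentrated in internal degree $-n$.
\end{prop}

\begin{proof}
Let $\cA=\mathcal End(\cE)$, viewed as a graded $S$-module on $X$. Form the Koszul complex $\sC_0(\cA)=\cA\otimes\Lambda V$, with $y=0$. The formula
\[
(f\otimes\eta)\cdot(m\otimes\omega)=(-1)^{|\eta||m|}\,fm\otimes\eta\wedge\omega
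\]
defines a chain map $\sC_0(\cA)\otimes_{\cO_X}\sK\cE\to\sK\cE$, because $\iota_i$ is a derivation and $y\wedge$ supercommutes with $\eta\wedge$. By adjunction we get a morphism
\[
\sC_0(\cA)\to R\mathcal Hom_{\cO_F}(\sK\cE,\sK\cE)
\]
in the derived category of $X$.

We claim that it is an isomorphism. This is local on $X$, so by additivity we may take $\cE=\cO_{F^\perp}$ and use \eqref{eq:local}. The subcomplex $\Lambda F\subset\sC_0(\cA)$ has zero differential, and its inclusion is a quasi-isomorphism. It acts on $\cO_F\otimes\Lambda F$ by left multiplication. This action gives the usual identification of $\Lambda F$ with $\mathcal Ext^\bullet_{\cO_F}(\cO_X,\cO_X)$, which proves the claim.

The complex $\sC_0(\cA)$ is bounded below and its terms have no higher cohomology on $X$. Its hypercohomology is therefore the Koszul homology of the free $S$-module $\End(\cE)$, namely $\End(\cE)/V\End(\cE)$. Finally, $f\mapsto f\otimes1$ is multiplicative, and if $f$ has degree $n$ then $f\otimes1$ has cohomological degree $n$ and internal degree $-n$.
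\end{proof}

\subsection{Change of sub-bundle}

Let $Z$ be a smooth variety and let $F\subset F'\subset V\otimes\cO_Z$ be sub-bundles. Put $E=F'/F$ and $r=\operatorname{rk}E$. Let $y$ be a section of $F'$ whose image $\bar y$ in $E$ is a regular section, with zero scheme $Z_0$.

\begin{lem}\label{lem:exchange}
For any bounded complex $M$ of locally free graded $\mathrm S(V/F)$-modules, there is a natural isomorphism in the derived category of $Z$:
\[
\sC_y(M/F'M)\ \cong\ \sC_y(M|_{Z_0})\otimes\det E\,[-r].
\]
\end{lem}

\begin{proof}
The bundle $V\oplus E$ acts on $M$ through $V/F$, and its section $(y,-\bar y)$ acts by zero. So we have a complex
\[
C=\sC_{(y,-\bar y)}(M)=M\otimes\Lambda V\otimes\Lambda E.
\]
Write its differential as $d_-+d_0+d_+$, according to the change in the exterior degree $e\in[0,r]$ in $E$. Then $d_-$ is the Koszul differential for the action of $E$ on $M$. Its cohomology is $(M/F'M)\otimes\Lambda V$, in degree $e=0$. Similarly $d_+$ is, up to sign, multiplication by $\bar y$. Its cohomology is $M|_{Z_0}\otimes\Lambda V\otimes\det E$, in degree $e=r$.

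Projecting to $e=0$ and to $e=r$ gives surjective chain maps
\[
\sC_y(M/F'M)\ \longleftarrow\ C\ \longrightarrow\ \sC_y(M|_{Z_0})\otimes\det E\,[-r].
\]
We check on stalks that their kernels are acyclic. Let $z$ be a cocycle in the first kernel. Its component of smallest degree $e$ is of the form $d_-u$, with $u$ of degree $e+1$. Then $u$ lies in the kernel, and $z-du$ has components only in degrees $>e$. After at most $r+1$ steps, $z$ is a coboundary. For the second kernel, use $d_+$ and the component of largest degree.
\end{proof}

\section{Localization for $\fg$-modules}\label{sec:review}

In this section we state the results we quote, and we put gradings on the bundles that represent projective modules.

\subsection{Notation}\label{ss:notation}

We assume $p>h$ throughout. Fix $T\subset B\subset G$, the roots of $B$ being negative. Let $\bbX$ be the weight lattice, $R$ the root system, $W$ the Weyl group, $w_0$ its longest element, and $\rho$ the half sum of the positive roots. The groups $\Wa=W\ltimes\bbZ R$ and $\We=W\ltimes\bbX$ act on $\bbX$ by $t_\xi w\bullet\lambda=w(\lambda+\rho)-\rho+p\xi$. Let $C_0$ be the alcove containing $0$. Since $p>h$,
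\begin{equation}\label{eq:lattice}
p\bbX\cap\bbZ R=p\bbZ R.
\end{equation}
Hence a weight has the same stabilizer in $\Wa$ and in $\We$. It is \emph{regular} if this stabilizer is trivial.

For a parabolic subgroup $P\supset B$ we put $\cP=G/P$, and $\cB=G/B$. Let $W_P$ be the Weyl group of the Levi factor, and $\bbX_P$ the lattice of weights orthogonal to its coroots. For $\lambda\in\bbX_P$, let $\cD^\lambda_{\cP}$ be the sheaf of crystalline differential operators on $\cO_{\cP}(\lambda)$, and let $U^\lambda_{\cP}$ be its algebra of global sections. For $P=B$ this sheaf has no higher cohomology, and $U^\lambda_{\cB}$ is the quotient $(\Ug)^\lambda$ of $\Ug$ by the Harish-Chandra character $\lambda$ (see \cite[3.4.1]{BMR}).

We take $V=\fg^{(1)}$, so that $S$ is the Frobenius center of $\Ug$ and $(\Ug)_0=\Ug/V\Ug$. Let $\widehat S$ be the completion of $S$ at $0$. For an $S$-algebra $A$, let $\Mod_0(A)$ be the category of finitely generated modules on which $V$ acts nilpotently. Let $\widehat U_\mu$ be the direct factor of $\Ug\otimes_S\widehat S$ attached to the Harish-Chandra character $\mu\in\bbX$. It is free over $\widehat S$ by the Poincar\'e--Birkhoff--Witt theorem. The \emph{block} of $\mu$ is $(\Ug)_0^{\hat\mu}=\widehat U_\mu/V\widehat U_\mu$, and $\Mod_\mu((\Ug)_0)$ is its category of finitely generated modules.

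From now on all varieties are Frobenius twisted, and we omit the twist from the notation. Let $\fu\subset V\times\cP$ be the bundle of nilpotent radicals, written $\fn$ if $P=B$. Using an invariant form on $V$ we have
\[
\wN_{\cP}:=T^*\cP=\fu,\qquad \wg_{\cP}:=\fu^\perp .
\]
We drop the index if $P=B$. There are natural maps
\[
i:\wN\hookrightarrow\wg,\qquad \pi:\wg\to\wg_{\cP},\qquad \wN\xleftarrow{\ j\ }\wN_{\cP}\times_{\cP}\cB\xrightarrow{\ q\ }\wN_{\cP}.
\]
The varieties $\wg$ and $\wg_{\cP}$ have the same dimension and trivial canonical bundles. So $\pi^*$ is both left and right adjoint to $\pi_*$.

\subsection{Some results on translation functors}\label{ss:translation}

The simple objects of $\Mod_0(\widehat U_\mu)$ are the simple $G$-modules $L(\xi)$ with $\xi\in\We\bullet\mu$ restricted and dominant \cite[II.3.15]{Ja}. The translation functor $T_\lambda^\mu$ on $\fg$-modules \cite[\S 6.1]{BMR} is exact, and depends only on the $\We$-orbit of the pair $(\lambda,\mu)$. By \eqref{eq:lattice} we have $(\We\bullet\mu)\cap(\mu+\bbZ R)=\Wa\bullet\mu$. So on $G$-modules in the linkage class of $\lambda$ it agrees with the functor of \cite[II.7]{Ja}. We use the following facts.

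(T1) Let $\lambda$ be regular and dominant, with $\mu$ in the closure of its alcove. Then $T_\lambda^\mu L(\lambda)$ is $L(\mu)$ if $\mu$ is in the upper closure, and is $0$ otherwise \cite[II.7.15]{Ja}.

(T2) Let $\nu'<\nu$ be regular restricted dominant weights, exchanged by the reflection in a common wall of their alcoves. This wall contains a weight $\mu$ lying on no other reflection hyperplane \cite[II.6.3]{Ja}. Put $\Theta=T_\mu^{\nu'}T_{\nu'}^\mu$. The $G$-module $\Theta L(\nu')$ has socle and head $L(\nu')$. Its subquotient $Q=\mathrm{rad}/\mathrm{soc}$ has $L(\nu)$ as a composition factor, and all its weights are $\le\nu$ \cite[II.7.19--20]{Ja}.

Lusztig's conjecture \cite{Lu}, which is a theorem for $p\gg0$ (see \cite{AJS,Fi}), implies the following \cite{An}, \cite[II.C]{Ja}:
\[
\text{in the situation of (T2), the module $Q$ is semi-simple.}\leqno(\#)
\]
We use the conjecture only through $(\#)$. By Steinberg's tensor product theorem, $Q$ is then semi-simple over $\fg$. Each of its simple summands is either $L(\nu)$, or $L(\xi)$ with $\xi$ restricted dominant of smaller height than $\nu$.

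\subsection{Review of \cite{BMR,BMR2}}

We normalize splitting bundles as in \cite[1.3.5, 1.10.3]{BMR2}. Below, $\cM$ denotes such a bundle. It is a vector bundle on the formal neighborhood of the zero section, with $\Ext^{>0}(\cM,\cM)=0$.

\begin{thm}\label{thm:BMR}
Let $\mu$ have stabilizer $W_P$, and let $\lambda$ be regular.

{\rm (i)} There is a bundle $\cM$ for $\wg_{\cP}$ with $\End(\cM)=\widehat U_\mu$ as $\widehat S$-algebras, such that
\[
\gamma_\mu=R\Gamma(\cM\otimes-):\Db\Coh_{\cP}(\wg_{\cP})\to\Db\Mod_0(\widehat U_\mu)
\]
is an equivalence. (In particular we have $\gamma_\lambda$, for $P=B$.)

{\rm (ii)} If $\mu$ is in the closure of the alcove of $\lambda$, then $T_\lambda^\mu\gamma_\lambda\cong\gamma_\mu\pi_*$ and $T^\lambda_\mu\gamma_\mu\cong\gamma_\lambda\pi^*$.

{\rm (iii)} If $\lambda\in\bbX_P$ and $H^{>0}(\cD^\lambda_{\cP})=0$, there is a bundle $\cM$ for $\wN_{\cP}$ with $\End(\cM)=U^\lambda_{\cP}\otimes_S\widehat S$, such that
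\[
\Upsilon^{\cP}_\lambda=R\Gamma(\cM\otimes-):\Db\Coh_{\cP}(\wN_{\cP})\to\Db\Mod_0(U^\lambda_{\cP})
\]
is an equivalence.

{\rm (iv)} In the situation of {\rm (iii)}, let $\res$ be restriction to $\Ug$. Then
\[
\res\Upsilon^{\cP}_\lambda(\cG)\cong\gamma_\lambda\, i_*\bigl(j_*q^*\cG\otimes\cO(-\rho)\bigr).
\]
\end{thm}

For (i) see \cite[3.4.1, 5.3.1]{BMR} and \cite[1.5.1]{BMR2}; for (ii), \cite[2.2.5]{BMR2}; for (iii), \cite[1.10.4]{BMR2}; and for (iv), \cite[1.10.5, 1.10.7]{BMR2}.

\subsection{Braid generators}\label{ss:braid}

Let $\alpha$ be a simple root and $P$ the corresponding minimal parabolic subgroup. On $X_\alpha=\cB\times_{\cP}\cB$ we have the bundles $\fn_1,\fn_2$, pulled back from the two factors, and both contain $\fu$.

Choose an $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ in a Levi subalgebra. On an affine chart of the corresponding fiber of $\cB\to\cP$, the nilpotent radicals are $\fu\oplus\bk\,\mathsf e(t)$, where $\mathsf e(t)=\mathsf e-t\mathsf h-t^2\mathsf f$. Hence $\fn_1+\fn_2$, which is a sub-bundle away from the diagonal $\Delta$, extends to a sub-bundle $F_\alpha\subset V\times X_\alpha$. A basis of $F_\alpha/\fu$ is
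\begin{equation}\label{eq:basis}
\mathsf e(t_1),\qquad \frac{\mathsf e(t_2)-\mathsf e(t_1)}{t_2-t_1}=-\mathsf h-(t_1+t_2)\mathsf f.
\end{equation}
Consider the reduced subvarieties
\[
Z_\alpha=F_\alpha^\perp\subset\wg\times\wg,\qquad Z'_\alpha=\{y\in\fn_1\cap\fn_2\}\subset\wN\times\wN.
\]
Let $\bT_\alpha$ and $\bT'_\alpha$ be the functors $p_{2*}p_1^*$ defined by these two correspondences.

\begin{thm}\label{thm:braid}
{\rm (i)} The functor $\bT_\alpha$ is an auto-equivalence of $\Db\Coh(\wg)$ and of $\Dgr(\wg)$, and $\bT_\alpha i_*\cong i_*\bT'_\alpha$.

{\rm (ii)} For $\cF$ in $\Dgr(\wg)$ there is a distinguished triangle $\cF\langle2\rangle\to\pi^*\pi_*\cF\to\bT_\alpha\cF$. The same holds without gradings.

{\rm (iii)} If $\lambda,\lambda'$ are regular and in the same $\We$-orbit, then $\gamma_{\lambda'}\cong\gamma_\lambda\circ\mathbf J$, where $\mathbf J$ is a composition of functors $\bT_\alpha^{\pm1}$ and twists by line bundles $\cO(\xi)$.
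\end{thm}

Part (i) is in \cite[1.4.1, \S 4]{R1} and \cite[1.6.1]{BR}. Part (ii) is the exact sequence of kernels
\[
\cO_{\Delta\wg}\langle2\rangle\hookrightarrow\cO_{\wg\times_{\wg_{\cP}}\wg}\twoheadrightarrow\cO_{Z_\alpha}
\]
of \cite[5.2.2, 5.3.2]{R1}; the shift is the degree of the fiberwise linear equation of $Z_\alpha$. For (iii), the two equivalences differ by an element of the affine braid group acting by intertwining functors \cite[2.1.4]{BMR2}, and this action is the geometric one \cite[5.4.1]{R1}, \cite{BR}.

\subsection{Gradings}

Let $Y$ be $\wg_{\cP}$ or $\wN_{\cP}$, and let $\delta=R\Gamma(\cM\otimes-)$ be one of the equivalences $\gamma_\mu$, $\Upsilon^{\cP}_\lambda$. Let $\cL_1,\dots,\cL_m$ be the objects sent by $\delta$ to the simple modules. Comparing Grothendieck groups, we see that
\begin{equation}\label{eq:count}
m=\operatorname{rk}K_0(\cP).
\end{equation}
The next lemma is standard (compare \cite[\S 5.3]{BM}).

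\begin{lem}\label{lem:tilting}
There are graded vector bundles $\cE_1,\dots,\cE_m$ on $Y$ with the following properties. Put $\cE=\bigoplus_k\cE_k$ and $A=\End(\cE)^{\op}$.

{\rm (i)} We have $\Ext^{>0}(\cE,\cE)=0$. The algebra $A$ is finite over $S$, and $A\otimes_S\widehat S$ is Morita equivalent to $\End(\cM)$ over $\widehat S$. The complex $R\Hom(\cE_k,\cL_l)$ is $\bk$ if $k=l$, and $0$ otherwise.

{\rm (ii)} The functor $R\Hom(\cE,-)$ identifies $\Dgr(Y)$ with the bounded derived category of finitely generated graded $A$-modules.

{\rm (iii)} Let $\cF\in\Dgr(Y)$ satisfy $\Hom(\cF,\cL_k[n])=0$ for all $k$ and all $n\ne0$. Then $\cF$ is a direct sum of grading shifts of the $\cE_k$, in which $\cE_k$ occurs $\dim\Hom(\cF,\cL_k)$ times.
\end{lem}

\begin{proof}
Vologodsky's lemma \cite[Appendix]{BF} says that a vector bundle with no self-extensions in degree $1$, on the formal neighborhood of a fiber of a proper morphism, is equivariant for any action of $\mathbb G_m$ on that neighborhood. We apply it to $\cM^\vee$. The direct sum of the homogeneous components is a graded vector bundle $\cE'$ on $Y$ whose completion is $\cM^\vee$.

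Since $Y\to V^*$ is proper, $\Ext^n(\cE',\cE')$ is a finitely generated graded $S$-module, and its completion is $\Ext^n(\cM^\vee,\cM^\vee)$. So it vanishes for $n>0$, and $A'=\End(\cE')^{\op}$ has completion $\End(\cM)$. On objects supported on $\cP$ we have $\delta=R\Hom(\cE',-)$.

The graded algebra $A'/VA'$ is finite dimensional. Its radical is therefore homogeneous, and its simple and indecomposable projective modules have gradings, unique up to shift \cite{GG}. Idempotents of degree $0$ lift to $A'$, since $A'_0$ is finite dimensional. Let $\cE_k$ be a summand of $\cE'$ cut out by a primitive idempotent attached to $\delta(\cL_k)$. This gives (i). Note that $V$ lies in the graded radical of $A$, so graded $A$-modules of finite type have minimal projective resolutions.

By the Artin--Rees lemma, Ext groups between objects of $\Mod_0(A)$ may be computed in that category, hence on the smooth variety $Y$. They vanish in large degrees, so $A$ has finite graded global dimension. Thus $\cE\otimes^L_A-$ preserves bounded complexes, and it is fully faithful by (i).

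For $\cF\in\Dgr(Y)$, let $\cG$ be the cone of the counit $\cE\otimes^L_AR\Hom(\cE,\cF)\to\cF$. Then $R\Hom(\cE,-)$ kills $\cG$, hence also $\cG\otimes^L_S\bk$. The latter object is supported on $\cP$, so it is zero because $\delta$ is an equivalence. By the graded Nakayama lemma $\cG=0$, which proves (ii).

Finally, $\dim\Hom(\cF,\cL_k[n])$ is the multiplicity of the $k$-th indecomposable projective in degree $-n$ of a minimal resolution of $R\Hom(\cE,\cF)$. This gives (iii).
\end{proof}

For $\delta=\gamma_\mu$, we denote by $\cE^\mu(\xi)$ the bundle attached to the simple module $L(\xi)$. It is defined up to a grading shift. By (i), $\dim\Hom(\cE^\mu(\xi),\gamma_\mu^{-1}N)$ is the multiplicity of $L(\xi)$ in the module $N$, and the other Ext groups vanish.

\begin{lem}\label{lem:pullproj}
Let $\lambda,\mu$ be as in Theorem {\rm\ref{thm:BMR}(ii)}, and let $\xi\in\We\bullet\mu$ be restricted dominant. There is a unique $w\in\We$ such that $\xi=w\bullet\mu$ lies in the upper closure of the alcove of $w\bullet\lambda$. The weight $w\bullet\lambda$ is restricted dominant, and $\pi^*\cE^\mu(\xi)\cong\cE^\lambda(w\bullet\lambda)$ up to a grading shift.
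\end{lem}

\begin{proof}
The elements $w$ with $w\bullet\mu=\xi$ form a coset of $W_P$, and are in bijection with the alcoves around $\xi$. Exactly one of these has $\xi$ in its upper closure, and it is restricted. For the last claim, use Lemma \ref{lem:tilting}(iii), (T1), and
\[
\Hom(\pi^*\cE^\mu(\xi),\gamma_\lambda^{-1}L[n])=\Hom(\cE^\mu(\xi),\gamma_\mu^{-1}T_\lambda^\mu L[n]).\qedhere
\]
\end{proof}

\section{The Koszul functor and braid generators}\label{sec:compat}

In this section we apply the results of section \ref{sec:koszul} to $X=\cP$ and $F=\fu$. We write $\sK_{\cP}$ for the resulting functor, and set
\begin{align*}
\Phi_{\cP}(\cF)&=\sK_{\cP}(\cF)\otimes(\det\fu)^{-1}[\dim\cP]&&\text{for }\cF\in\Dgr(\wg_{\cP}),\\
\Psi(\cF)&=i_*\bigl(\Phi_{\cB}(\cF)\otimes\cO(-\rho)\bigr)&&\text{for }\cF\in\Dgr(\wg).
\end{align*}
As $\det\fn=\cO(-2\rho)$, we have $\Psi(\cF)=i_*(\sK_{\cB}(\cF)\otimes\cO(\rho))[\dim\cB]$.

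\subsection{Images of projective objects}

Let $\mu$ have stabilizer $W_P$, and let $\cE$ and $A$ be given by Lemma \ref{lem:tilting} for $\gamma_\mu$. Since $\widehat U_\mu$ is free over $\widehat S$, the algebra $A$ is free over $S$. So Proposition \ref{prop:hom} gives
\begin{equation}\label{eq:ext}
\Ext^\bullet(\Phi_{\cP}\cE,\Phi_{\cP}\cE)^{\op}\ \cong\ A/VA,
\end{equation}
and the right-hand side is a basic algebra Morita equivalent to $(\Ug)_0^{\hat\mu}$. The projections onto the summands $\cE^\mu(\xi)$ are primitive and pairwise inequivalent idempotents of $A/VA$. We deduce:

\begin{lem}\label{lem:indec}
The objects $\Phi_{\cP}\cE^\mu(\xi)$ are indecomposable, and no two of them are isomorphic up to shift.
\end{lem}

\subsection{Inverse images}

\begin{prop}\label{prop:pull}
We have $\Phi_{\cB}\circ\pi^*\cong j_*q^*\circ\Phi_{\cP}$. Hence, in the situation of Theorem {\rm\ref{thm:BMR}(iii)},
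\begin{equation}\label{eq:res}
\res\circ\Upsilon^{\cP}_\lambda\circ\Phi_{\cP}\ \cong\ \gamma_\lambda\circ\Psi\circ\pi^*.
\end{equation}
\end{prop}

\begin{proof}
Let $\cF$ be a bounded complex of graded vector bundles on $\wg_{\cP}$. Apply Lemma \ref{lem:exchange} with $Z=\wN$, $F=\fu$, $F'=\fn$ and the tautological section $y$, taking for $M$ the pull-back of $\cF$ along $\wN\to\cP$. Then $Z_0=\wN_{\cP}\times_{\cP}\cB$, and the lemma reads
\[
\sK_{\cB}(\pi^*\cF)\cong j_*q^*\sK_{\cP}(\cF)\otimes\det(\fn/\fu)\,[\dim\cP-\dim\cB].
\]
This is the first claim. The second follows from Theorem \ref{thm:BMR}(iv).
\end{proof}

\subsection{Braid generators}

\begin{prop}\label{prop:braid}
For $\cF\in\Dgr(\wg)$ we have $\Psi(\bT_\alpha\cF)\cong\bT_\alpha\Psi(\cF)[-1]$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{ss:braid}, and write $\cO(\xi,\xi')$ for the pull-back of $\cO(\xi)\boxtimes\cO(\xi')$. Let $\cF$ be a bounded complex of graded vector bundles. Let $Z$ be the total space of $\fn_2$ over $X_\alpha$, with its tautological section $y$. We apply Lemma \ref{lem:exchange} with $F=\fn_1$ and $F'=F_\alpha$, taking for $M$ the pull-back of $\cF$ along $Z\to X_\alpha\xrightarrow{p_1}\cB$.

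By \eqref{eq:basis}, the map of line bundles $\fn_2/\fu\to E=F_\alpha/\fn_1$ vanishes exactly on $\Delta$, to first order. This has two consequences. First, if $y\equiv c\,\mathsf e(t_2)$ modulo $\fu$, the local equation of $Z_0$ is $c(t_2-t_1)$. So $\bar y$ is regular and $Z_0=Z'_\alpha$. Second,
\[
E\cong(\fn_2/\fu)(\Delta)\cong\cO(0,-\alpha)\otimes\cO(\rho,\alpha-\rho)=\cO(\rho,-\rho).
\]
Here $\cO(\Delta)\cong\cO(\rho,\alpha-\rho)$ because both bundles have bidegree $(1,1)$ on the fibers of $X_\alpha\to\cP$, and both restrict to $\cO(\alpha)$ on $\Delta$.

Now take the direct image of the isomorphism of Lemma \ref{lem:exchange} along the second projection $Z\to\wN$. On the right-hand side, $\sC_y(M|_{Z_0})$ is the inverse image of $\sK_{\cB}(\cF)$ under $p_1:Z'_\alpha\to\wN$. So we get
\[
\bT'_\alpha\bigl(\sK_{\cB}(\cF)\otimes\cO(\rho)\bigr)\otimes\cO(-\rho)[-1].
\]
On the left-hand side, the inverse image of $\cF$ on $Z_\alpha=F_\alpha^\perp$ is a complex of graded $S$-modules on $X_\alpha$, and $M/F'M$ is its pull-back to $Z=X_\alpha\times_{\cB}\wN$. Compute the direct image by the \v Cech complex of a finite affine covering of $X_\alpha$. This operation commutes with $\sC_y$ and with the flat base change $\wN\to\cB$, so we get $\sK_{\cB}(\bT_\alpha\cF)$.

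It remains to tensor with $\cO(\rho)$, apply $i_*$, and use Theorem \ref{thm:braid}(i).
\end{proof}

\section{Projectives are sent to simples}\label{sec:key}

In this section and the next we assume $(\#)$. Put $\tau_0=t_\rho w_0$, and write
\[
\bar\nu=\tau_0\bullet\nu=w_0\nu+(p-2)\rho.
\]
This is an order-reversing involution. It preserves the regular restricted dominant weights, since these satisfy $0\le\langle\nu,\alpha^\vee\rangle\le p-2$ for all simple $\alpha$.

\subsection{Regular weights}

\begin{thm}\label{thm:key}
Let $\lambda$ be regular, and let $\nu\in\We\bullet\lambda$ be restricted dominant. For a unique choice of the grading shift of $\cE^\lambda(\bar\nu)$, we have
\[
\gamma_\lambda\Psi\bigl(\cE^\lambda(\bar\nu)\bigr)\cong L(\nu).
\]
\end{thm}

\begin{proof}
By \eqref{eq:shift} it is enough to find such an isomorphism up to a cohomological shift. By \eqref{eq:res} for $P=B$, we may replace $\gamma_\lambda\Psi$ by $\Upsilon^{\cB}_\lambda\Phi_{\cB}$ whenever convenient, because $\res$ is exact and, on modules, fully faithful.

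\emph{First step: for given $\nu$, the claim does not depend on $\lambda$.} Let $\gamma_{\lambda'}\cong\gamma_\lambda\mathbf J$ as in Theorem \ref{thm:braid}(iii). By Lemma \ref{lem:tilting}(iii), $\mathbf J\cE^{\lambda'}(\bar\nu)$ is a grading shift of $\cE^\lambda(\bar\nu)$. The functor $\Psi$ commutes with twists by line bundles. So by Proposition \ref{prop:braid} it commutes with $\mathbf J$ up to shift. Hence $\gamma_\lambda\Psi\cE^\lambda(\bar\nu)$ and $\gamma_{\lambda'}\Psi\cE^{\lambda'}(\bar\nu)$ agree up to shift.

\emph{Second step: the case $\nu\in C_0$.} Take $\lambda=\nu$, and consider $P=G$ and $\mu=-\rho$. The only indecomposable graded vector bundle on $\wg_{\cP}=V^*$, up to shift, is $\cO$. The weight $\tau_0\bullet(-\rho)=(p-1)\rho$ lies in the upper closure of $\tau_0\bullet C_0$. So $\cE^\nu(\bar\nu)=\cO_{\wg}$ by Lemma \ref{lem:pullproj}.

For $P=G$ we also have $U^0_{\cP}=\bk$ and $\Phi_{\cP}(\cO)=\bk$. Thus \eqref{eq:res} gives $\gamma_0\Psi(\cO_{\wg})\cong L(0)$. By Theorem \ref{thm:BMR}(ii) for $P=B$,
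\[
\gamma_\nu\Psi(\cO_{\wg})\cong T_0^\nu L(0)\cong L(\nu).
\]

\emph{Third step: crossing a wall.} We argue by induction on the height of $\nu$, and assume $\nu\notin C_0$. Some wall of the alcove of $\nu$ separates it from $C_0$. Reflecting in it gives a restricted dominant weight $\nu'<\nu$. Let $\mu$, $\Theta$ and $Q$ be as in (T2), and put $L=L(\nu')$.

An element of $W$, followed by a translation by a multiple of a fundamental weight, moves this wall into the hyperplane $\langle\,\cdot+\rho,\alpha^\vee\rangle=0$ for some simple root $\alpha$. By the first step we may take for $\lambda$ the image of $\nu'$ under this element of $\We$. Let $P$ be the minimal parabolic subgroup attached to $\alpha$. By Theorem \ref{thm:BMR}(ii), $\gamma_\lambda$ identifies $\pi_*$ with $T:=T_{\nu'}^\mu$, and $\pi^*\pi_*$ with $\Theta$.

Let $\cE=\cE^\lambda(\bar\nu')$, graded so that $\gamma_\lambda\Psi(\cE)\cong L$. We claim that
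\begin{equation}\label{eq:Q}
N:=\gamma_\lambda\Psi(\pi^*\pi_*\cE)[1]\ \cong\ Q.
\end{equation}
Apply $\gamma_\lambda\Psi$ to the triangle of Theorem \ref{thm:braid}(ii) for $\cE$. By \eqref{eq:shift} and Proposition \ref{prop:braid}, we get a distinguished triangle
\[
N\to I\xrightarrow{\ g\ }L,\qquad\text{where } I=\gamma_\lambda\bT_\alpha\gamma_\lambda^{-1}L.
\]
By Theorem \ref{thm:braid}(ii) again, $I$ is the cone of a morphism $f:L\to\Theta L$. Since $\bT_\alpha$ is an equivalence, $I$ is indecomposable, so $f\neq0$.

Next, $TN=0$. Indeed, by Proposition \ref{prop:pull}, $\Psi(\pi^*\pi_*\cE)$ has the form $i_*j_*(q^*\cG\otimes\cO(-\rho))$. The map $\pi ij$ factors through the $\mathbb P^1$-bundle $q$, and $\cO(-\rho)$ has degree $-1$ on its fibers. Since $TL=L(\mu)\ne0$, it follows that $g\ne0$.

By adjunction, $\Hom_\fg(L,\Theta L)$ and $\Hom_\fg(\Theta L,L)$ are both isomorphic to $\End_\fg(L(\mu))=\bk$. So, up to scalars, $f$ is the inclusion of the socle in (T2), and $g$ is the projection of $I=\Theta L/L$ to the head. This proves \eqref{eq:Q}.

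\emph{Fourth step: finding the summand.} For any simple module $L'$, adjunction gives
\[
\Hom(\pi^*\pi_*\cE,\gamma_\lambda^{-1}L'[n])=\Hom(\cE,\gamma_\lambda^{-1}\Theta L'[n]).
\]
This vanishes for $n\neq0$. For $n=0$ its dimension is the multiplicity of $L(\bar\nu')$ in $\Theta L'$. The pair $(\bar\nu,\bar\mu)$ is $\We$-conjugate to $(\nu',\mu)$, and $\bar\nu<\bar\nu'$. So by (T2) this multiplicity is nonzero for $L'=L(\bar\nu)$. By Lemma \ref{lem:tilting}(iii), a grading shift of $\cE^\lambda(\bar\nu)$ is a direct summand of $\pi^*\pi_*\cE$.

Therefore a shift of $\Upsilon^{\cB}_\lambda\Phi_{\cB}\cE^\lambda(\bar\nu)$ is a direct summand of $Q$. It is indecomposable by Lemma \ref{lem:indec}, hence simple by $(\#)$. If it were not $L(\nu)$, it would be $L(\xi)$ with $\xi$ of smaller height. By induction, $\Phi_{\cB}\cE^\lambda(\bar\nu)$ would then be a shift of $\Phi_{\cB}\cE^\lambda(\bar\xi)$, which contradicts Lemma \ref{lem:indec}.
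\end{proof}

\subsection{Parabolic analogue}\label{ss:parabolic}

Let $P,\lambda,\mu$ be as in part (ii) of the main theorem. This includes the case where $P=B$ and $\mu=\lambda$ is any regular weight.

\begin{cor}\label{cor:key}
For unique choices of the grading shifts, the objects $\Upsilon^{\cP}_\lambda\Phi_{\cP}\cE^\mu(\xi)$ are simple $U^\lambda_{\cP}$-modules. Every simple object of $\Mod_0(U^\lambda_{\cP})$ occurs exactly once among them. With $w$ as in Lemma {\rm\ref{lem:pullproj}}, the module attached to $\xi$ restricts to the $\fg$-module $L(\tau_0w\bullet\lambda)$.
\end{cor}

\begin{proof}
The last assertion holds, for a unique grading shift, by \eqref{eq:res}, Lemma \ref{lem:pullproj} and Theorem \ref{thm:key}. A complex whose restriction to $\Ug$ is a simple module is itself a simple module. These modules are pairwise non-isomorphic by Lemma \ref{lem:indec}. They exhaust the simple objects by \eqref{eq:count}, applied to $\gamma_\mu$ and to $\Upsilon^{\cP}_\lambda$.
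\end{proof}

\begin{remark}\label{rk:compare}
In \cite{R2}, a projective $(\Ug)_0$-module corresponds to the restriction of a bundle $\cE^\lambda(\nu)$ to the derived fiber over $0$. This restriction is the Koszul complex $\cE^\lambda(\nu)\otimes\Lambda V$, seen as a dg-module over $\Lambda\fn$. The inverse of linear Koszul duality tensors it with $\cO_{\wN}$ and adds $y\wedge$ to the differential. Up to signs and regrading, the result is $\sK_{\cB}\cE^\lambda(\nu)$. So Theorem \ref{thm:key} and Corollary \ref{cor:key} are the form taken here by \cite[Theorems 4.4.3 and 10.2.4]{R2}.
\end{remark}

\section{Application to Koszulity}\label{sec:koszulity}

In this section we prove the main theorem. Recall from \cite{BGS} that a non-negatively graded ring $A$ is \emph{Koszul} if $A_0$ is semi-simple and has a graded projective resolution whose $n$-th term is generated in degree $n$. Its dual is $A^!=\Ext_A^\bullet(A_0,A_0)^{\op}$. If $A$ is a Koszul $\bk$-algebra with finite dimensional components, then $A^!$ is Koszul \cite[2.9.1, 2.10.1]{BGS}.

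\subsection{The dual rings}

We prove parts (i) and (ii) together, in the setting of \S\ref{ss:parabolic}. Let $\cE_1,\dots,\cE_m$ be the bundles $\cE^\mu(\xi)$, graded as in Corollary \ref{cor:key}. Put $\cL_k=\Phi_{\cP}(\cE_k)$, now with its internal grading, and $\cL=\bigoplus_k\cL_k$.

Let $\cT_1,\dots,\cT_m$ be the graded bundles on $\wN_{\cP}$ given by Lemma \ref{lem:tilting} for $\Upsilon^{\cP}_\lambda$. By Corollary \ref{cor:key} we can number them, and shift their gradings, so that $\Hom(\cT_k,\cL_k)=\bk$ sits in degree $0$. Put $\cT=\bigoplus_k\cT_k$ and
\[
B_{\cP}=\End(\cT)^{\op}.
\]
This is a graded algebra over $\Gamma(\wN_{\cP},\cO)$, finite over $S$. By Lemma \ref{lem:tilting}(i),
\[
\Mod_0(B_{\cP})\cong\Mod_0(U^\lambda_{\cP}).
\]

Let $J$ be the graded radical of $B_{\cP}$. Then $L:=B_{\cP}/J\cong\bk^m$ is concentrated in degree $0$, and $L\cong R\Hom(\cT,\cL)$ as graded modules. By Lemma \ref{lem:tilting}(ii),
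\[
\Ext^n_{B_{\cP}}(L,L)\cong\Ext^n(\cL,\cL),
\]
and by Proposition \ref{prop:hom} this space is concentrated in internal degree $-n$. Hence the $n$-th term of the minimal resolution of $L$ is generated in degree $n$.

In particular $J$ is generated in degree $1$. Let $a\le0$ be the lowest degree occurring in $B_{\cP}$. Then $J$ lies in degrees $>a$, so $(B_{\cP})_a$ injects into $L$. Therefore $a=0$ and $(B_{\cP})_0=L$. We have shown that $B_{\cP}$ is Koszul.

By \eqref{eq:ext}, $B_{\cP}^!\cong\Ext^\bullet(\cL,\cL)^{\op}$ is Morita equivalent to $(\Ug)_0^{\hat\mu}$. This is the second equivalence of the theorem.

Finally, it follows that $(\Ug)_0^{\hat\mu}$ is the opposite of the endomorphism ring of a projective generator of $B_{\cP}^!$. Grade this generator so that it is generated in degree $0$. The induced grading on $(\Ug)_0^{\hat\mu}$ is non-negative and semi-simple in degree $0$. The graded Morita equivalence preserves simple modules in degree $0$ and projective modules generated in degree $n$. Since $B_{\cP}^!$ is Koszul, so is $(\Ug)_0^{\hat\mu}$. \qed

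\subsection{Koszulity of $(\Ug)_0$}

The algebra $(\Ug)_0$ is the product of its blocks. Each block is attached to a weight $\mu$ whose stabilizer is $W_P$ for some $P\supset B$ \cite[1.5.2]{BMR2}. So for part (iii) it is enough to check that the remaining hypotheses of (ii) can be met once $p$ exceeds a bound depending only on the root system.

\emph{Existence of $\lambda$.} Rescale by $\xi\mapsto(\xi+\rho)/p$, so that the reflection hyperplanes do not depend on $p$. The facet of $\mu$ becomes an open facet of $\bbX_P\otimes\mathbb R$, and there are finitely many such facets modulo $\bbX_P$. So there is $\varepsilon>0$, independent of $p$, such that each of them contains the center of an $\varepsilon$-ball which meets only the hyperplanes of $W_P$.

For $p\gg0$ this ball contains a point $(\lambda+\rho)/p$ with $\lambda\in\bbX_P$. For each root $\beta$ of the Levi factor we have $\langle\lambda+\rho,\beta^\vee\rangle=\langle\rho,\beta^\vee\rangle\neq0$. Hence $\lambda$ is regular. The closure of its alcove contains the center of the ball, hence the whole facet of $\mu$.

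\emph{Cohomology vanishing.} Using the order filtration on $\cD^\lambda_{\cP}$, it suffices to show that $H^{>0}(T^*(G/P),\cO)=0$. In characteristic $0$ this follows from the Grauert--Riemenschneider theorem. Over $\bbZ$ these groups are finitely generated over $\mathrm S(\fg_\bbZ)$, so one nonzero integer kills them all. The vanishing then holds for every $p$ not dividing this integer. \qed

\end{document}
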